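\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Dbm}{\mathbf{D}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Dual}{\mathcal{P}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\lt}{\ell_T}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\title[Koszulity via a Koszul filtration]{Koszulity of dual braid monoid algebras via a Koszul filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

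\begin{document}

\begin{abstract}
Josuat-Verg\`es and Nadeau proved that the algebra of the dual braid monoid of a finite Coxeter group is Koszul, using the Garside structure of the monoid and the topology of the cluster complex. We give a short uniform proof that needs neither of these, nor the lattice property or the shellability of noncrossing partitions. It takes place in the quadratic dual, where we show that certain left ideals generated by reflections form a Koszul filtration. The explicit minimal resolution of the ground field is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

To a finite Coxeter group $W$ and a Coxeter element $c$, Bessis~\cite{Bes03} attached the \emph{dual braid monoid} $\Dbm(W)$, which generalizes the monoid of Birman, Ko and Lee~\cite{BKL98}. It has one generator for each reflection, and its relations are quadratic. It is a Garside monoid, because the poset of noncrossing partitions of $W$ is a lattice~\cite{Bes03,BW08}.

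Its monoid algebra was shown to be Koszul by Albenque and Nadeau~\cite{AN09} in types $A$ and $B$, and by Josuat-Verg\`es and Nadeau~\cite{JVN23} in general. The proof in~\cite{JVN23} splits a complex of free modules into strands indexed by $\Dbm(W)$. Cancellativity and greatest common divisors identify each nontrivial strand with the chain complex of the positive cluster complex of a parabolic subgroup, and this simplicial complex is known to be a ball. Yan and Zhu~\cite{YZ26} have extended this scheme to affine Weyl groups. One could trade the cluster complex for the shellability of noncrossing partitions~\cite{ABW07}, by computing $\Tor$ from the homology of divisibility intervals, but the Garside structure would still be needed.

The quadratic dual of the monoid algebra is the \emph{noncrossing algebra} studied by Zhang~\cite{Zha22} and by Lehrer and Zhang~\cite{LZ22} in connection with Milnor fibers. It has a basis of decreasing monomials. The arXiv version of~\cite{JVN23} suggests a second proof of koszulity, in which this basis would serve as a Poincar\'e--Birkhoff--Witt basis. That criterion does not apply, already in type $A_2$ (Remark~\ref{rem:pbw}).

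\subsection{Outline of the results}

Let $k$ be a field, let $\Alg:=k[\Dbm(W)]$, and let $\Dual:=\Alg^!$ be the quadratic dual. We give a new proof of the main theorem of~\cite{JVN23}.

\begin{theo}\label{theo:main}
For every finite Coxeter group $W$, every Coxeter element $c$ and every field $k$, the algebra $\Alg$ is Koszul.
\end{theo}

The proof never examines divisibility in the monoid. For a set $X$ of reflections, let $M(X)$ be the quotient of $\Dual$ by the left ideal generated by the reflections outside $X$. When a reflection $t\notin X$ satisfies a condition on dihedral subgroups, there is an exact sequence
\[
 0\lra M(X\cap F_t)(-1)\lra M(X\cup\{t\})\lra M(X)\lra 0,
\]
where $F_t$ is the set of reflections below $ct$ in the absolute order. A convexity argument shows that each $F_t$ can be enlarged to the set of all reflections by steps of this kind. The long exact sequence of $\Tor$ then shows that $k=M(\varnothing)$ has a linear resolution over $\Dual$.

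Besides elementary facts on root systems, we quote only two results: Carter's lemma on reflection length, and Priddy's theorem that quadratic duality preserves koszulity.

Several ingredients have earlier sources. Koszul filtrations are due to Conca, Trung and Valla~\cite{CTV01}, and to Piontkovski~\cite{Pio03} for noncommutative algebras. Our recursion resembles the recursive atom orderings of Bj\"orner and Wachs~\cite{BW83}. The operators $D_t$ below are a form of the skew derivations of Fomin--Kirillov and Nichols algebras~\cite{FK99,MS00}; compare the twisted shuffle product in~\cite{JVN23} and the duality theory in~\cite{LZ22}. Lehrer and Zhang filter $\Dual$ by the last letter of a monomial to show that decreasing monomials span, and they prove a vanishing property of which Lemma~\ref{lem:ideal} is a version. To our knowledge, what is new here is the Koszul filtration of $\Dual$, and the fact that it can be established without any structure theory of the monoid.

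\subsection{Organization of the paper}

Section~\ref{sec:monoid} sets up the monoid and the facts on roots that we use, and Section~\ref{sec:quadratic} describes the quadratic dual. Theorem~\ref{theo:main} is proved in Section~\ref{sec:koszul}. Section~\ref{sec:properties}, which is not needed for that proof, recovers the basis of $\Dual$ and the minimal resolution found in~\cite{JVN23}. Section~\ref{sec:perspectives} raises a question about other groups.

\section{The dual braid monoid}\label{sec:monoid}

We view $W$ as a reflection group of rank $n$ acting on $\mathbb{R}^n$, with a root system made of unit vectors; see~\cite[Chapter~1]{Hum90}. The reflection with root $\alpha$ is $s_\alpha$, and $T$ is the set of all reflections. The Coxeter element $c$ is the product, in some order, of the simple reflections of some positive system.

\subsection{Noncrossing pairs}

Let $\lt(w)$ be the least number of reflections with product $w$. Write $w\leq_T z$ if $\lt(w)+\lt(w^{-1}z)=\lt(z)$, and put $\Mov(w):=\im(w-1)$.

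\begin{lemm}[{Carter~\cite[Lemmas~2 and~3]{Car72}, see also~\cite[Lemma~1.2.1]{Bes03}}]\label{lem:carter}
We have $\lt(w)=\dim\Mov(w)$, and $s_\alpha\leq_T w$ if and only if $\alpha\in\Mov(w)$. If $\alpha_1,\dots,\alpha_j$ are linearly independent roots, then $\Mov(s_{\alpha_1}\cdots s_{\alpha_j})$ is their span.
\end{lemm}

In particular $\lt(c)=n$, and every reflection is below $c$. For $v,t\in T$, write $v\to t$ if $v\neq t$ and $vt\leq_T c$. Since $tvc$ and $vct$ are conjugate,
\begin{equation}\label{eq:arrow}
 v\to t\iff \lt(vct)=n-2\iff v\leq_T ct\iff t\leq_T vc.
\end{equation}
We put
\[
 F_t:=\{v\in T : v\to t\},
\]
so that $t\notin F_t$. Call a subset of $T$ \emph{closed} if it consists of all the reflections whose roots lie in some linear subspace. Intersections of closed sets are closed. By~\eqref{eq:arrow} and Lemma~\ref{lem:carter}, the sets $F_t$ and $\{u : t\to u\}$ are closed.

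Suppose that $v\to t$, and let $m$ be the order of $vt$. The reflections $u_i:=v(vt)^i$, for $i\in\mathbb{Z}/m\mathbb{Z}$, are distinct and satisfy
\[
 u_0=v,\qquad u_1=t,\qquad u_iu_{i+1}=vt,\qquad u_{i+2}=u_{i+1}u_iu_{i+1}.
\]
Hence $u_i\to u_{i+1}$ for all $i$. We call $C(v,t):=\{u_0,\dots,u_{m-1}\}$ the \emph{cycle} of $(v,t)$, and always index its elements in this way. Their roots lie in a plane, so
\begin{equation}\label{eq:closed}
 \text{a closed set containing two elements of a cycle contains the cycle.}
\end{equation}

\begin{defi}[Bessis~\cite{Bes03}]
The monoid $\Dbm(W)$ has a generator $\bt$ for each $t\in T$, and a relation $\bv\bt=\bt\bu$ whenever $v\to t$ and $u=tvt$.
\end{defi}

Thus the relations say that along each cycle, $\bu_i\bu_{i+1}$ does not depend on $i$.

\subsection{Adapted positive systems}

A positive system $\Psi$ is \emph{adapted} if its simple roots can be numbered $\alpha_1,\dots,\alpha_n$ so that $c=s_{\alpha_1}\cdots s_{\alpha_n}$. A root $\beta$ is \emph{final} in $\Psi$ if $\beta=\alpha_n$ for some such numbering. In that case, Lemma~\ref{lem:carter} applied to $cs_\beta$ gives
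\begin{equation}\label{eq:face}
 F_{s_\beta}=\{s_\alpha : \alpha\in\Psi \text{ is in the span of } \alpha_1,\dots,\alpha_{n-1}\}.
\end{equation}
Moreover the positive system $s_\beta\Psi=(\Psi\setminus\{\beta\})\cup\{-\beta\}$ is again adapted, with the numbering $-\beta,s_\beta\alpha_1,\dots,s_\beta\alpha_{n-1}$.

The next lemma is classical, going back to Steinberg~\cite{Ste59} for bipartite Coxeter elements. We include a proof.

\begin{lemm}\label{lem:sweep}
Every adapted positive system $\Psi_0$ can be listed as $\beta_1,\dots,\beta_N$ in such a way that, for $0\leq i<N$, the set
\[
 \Psi_i:=\{-\beta_1,\dots,-\beta_i,\beta_{i+1},\dots,\beta_N\}
\]
is an adapted positive system in which $\beta_{i+1}$ is final.
\end{lemm}

\begin{proof}
Suppose that $\beta_1,\dots,\beta_i$ have been found, with $i<N$. Negating them in $\Psi_0$ gives an adapted system $\Psi_i$, and we need a final root of $\Psi_i$ that lies in $\Psi_0$. Number the simple roots of $\Psi_i$ so that $c=s_{\alpha_1}\cdots s_{\alpha_n}$. As $\Psi_i\neq-\Psi_0$, there is a largest index $p$ with $\alpha_p\in\Psi_0$.

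Let $q>p$. Then $\alpha_q=-\beta_l$ for some $l\leq i$, and $\alpha_p\in\Psi_0\cap\Psi_i\subset\Psi_{l-1}$. The element $s_{\alpha_p}c\,s_{\alpha_q}$ is a product of $n-2$ reflections, conjugate to the other factors of $c$. So $s_{\alpha_p}\to s_{\beta_l}$ by~\eqref{eq:arrow}. By~\eqref{eq:face}, $\alpha_p$ is a nonnegative combination of the simple roots of $\Psi_{l-1}$ other than $\beta_l$. Distinct simple roots have nonpositive inner product, so $\langle\alpha_p,\beta_l\rangle\leq0$ and also $\langle\alpha_p,\alpha_q\rangle\leq0$. Since $\alpha_q=-\beta_l$, both are zero. Hence $s_{\alpha_p}$ commutes with all the later factors of $c$, and $\alpha_p$ is final.
\end{proof}

\section{Quadratic algebras and Koszul duality}\label{sec:quadratic}

Let $E$ be a finite-dimensional $k$-vector space, and let $Q$ be the quotient of its tensor algebra by the ideal generated by a subspace $R\subset E\otimes E$. The \emph{quadratic dual} $Q^!$ is defined in the same way from $E^*$ and $R^\perp$. A graded left $Q$-module $M$ is \emph{linear} if $\Tor_i^Q(k,M)$ is concentrated in degree $i$ for every $i\geq 0$. The algebra $Q$ is \emph{Koszul} if $k$ is linear; equivalently, the matrices in the minimal free resolution of $k$ have their entries in $Q_1$.

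\begin{theo}[{Priddy~\cite{Pri70}, see~\cite[Chapter~2, Section~3]{PP05}}]\label{theo:priddy}
The algebra $Q$ is Koszul if and only if $Q^!$ is Koszul.
\end{theo}

For $Q=\Alg$, the space $E$ has basis $(\bt)_{t\in T}$, and $R$ is spanned by the differences $\bu_i\otimes\bu_{i+1}-\bu_{i+1}\otimes\bu_{i+2}$ taken along cycles. Let $(x_t)_{t\in T}$ be the dual basis. Then $\Dual=\Alg^!$ is generated by the $x_t$, with relations
\begin{align}
 x_vx_t&=0 &&\text{if } v\not\to t,\label{eq:rel1}\\
 \textstyle\sum_{i}x_{u_i}x_{u_{i+1}}&=0 &&\text{for each cycle.}\label{eq:rel2}
\end{align}
Isolating one term of~\eqref{eq:rel2} gives
\begin{equation}\label{eq:push}
 x_vx_t\in\sum_{u\in C(v,t)\setminus\{t\}}\Dual x_u\qquad\text{if } v\to t.
\end{equation}

\section{Koszulity of the dual braid monoid algebra}\label{sec:koszul}

For $X\subset T$, define a left ideal and a left module by
\[
 L(X):=\sum_{u\in T\setminus X}\Dual x_u,\qquad M(X):=\Dual/L(X).
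\]
Then $M(T)=\Dual$, $M(\varnothing)=k$, and $L(X)+L(Y)=L(X\cap Y)$.

\begin{defi}
A reflection $t\notin X$ is \emph{addable} to $X$ if $C(v,t)\cap X=\varnothing$ for every $v\in F_t\setminus X$. A set $Y\subset T$ is \emph{extendable} if $T$ can be reached from $Y$ by adjoining reflections one at a time, each being addable to the current set. We let $\Fam$ be the family of all sets
\[
 F_{t_1}\cap\dots\cap F_{t_r}\cap Y\qquad(r\geq0,\ Y\text{ extendable}).
\]
\end{defi}

\begin{theo}\label{theo:linear}
The $\Dual$-module $M(X)$ is linear for every $X\in\Fam$.
\end{theo}

The set $T$ is trivially extendable, so $\varnothing=\bigcap_{t\in T}F_t$ belongs to $\Fam$. With Theorem~\ref{theo:priddy}, we obtain:

\begin{coro}[Theorem~\ref{theo:main}]
The algebras $\Dual$ and $\Alg$ are Koszul.
\end{coro}

We now prove Theorem~\ref{theo:linear}.

\subsection{An exact sequence}

For a word $a=(t_1,\dots,t_j)$ in the alphabet $T$, put $|a|:=j$, $x_a:=x_{t_1}\cdots x_{t_j}\in\Dual$ and $\bar a:=t_1\cdots t_j\in W$. Call $a$ \emph{exceptional} if $t_p\to t_q$ for all $p<q$. By~\eqref{eq:closed}, applied to the sets $F_t$ and $\{u:t\to u\}$, for any words $a,b$ and any cycle,
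\begin{equation}\label{eq:allornone}
 \text{either all or none of the words } (a,u_i,u_{i+1},b) \text{ are exceptional.}
\end{equation}

\begin{lemm}\label{lem:ideal}
If $G$ is closed, then $L(G)$ is a two-sided ideal. Consequently, $x_a=0$ if $a$ is not exceptional.
\end{lemm}

\begin{proof}
We must show that $x_vx_t\in L(G)$ for $v\notin G$ and $t\in T$. This is clear if $t\notin G$ or $v\not\to t$. Otherwise $C(v,t)\cap G=\{t\}$ by~\eqref{eq:closed}, and~\eqref{eq:push} applies.

Now suppose that $t_p\not\to t_q$ with $p<q$. Then $x_{t_1}\cdots x_{t_{q-1}}$ lies in the two-sided ideal $L(F_{t_q})$, and $L(F_{t_q})\,x_{t_q}=0$ by~\eqref{eq:rel1}.
\end{proof}

\begin{lemm}\label{lem:D}
For each $t\in T$ there is a $k$-linear map $D_t:\Dual\to\Dual$ such that:
\begin{enumerate}
 \item[(a)] $D_t(\Dual x_u)\subset\Dual x_u$ for $u\neq t$;
 \item[(b)] $D_t(yx_t)\equiv y \pmod{L(F_t)}$ for all $y\in\Dual$.
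\end{enumerate}
\end{lemm}

\begin{proof}
We first define $D_t$ on the free algebra, with values in $\Dual$. It sends a word that is not exceptional to $0$, and an exceptional word $f$ to
\[
 \sum(-1)^{|b|}\,x_ax_b,
\]
summed over all ways to write $f=(a,u,b)$ with $u\in T$ and $\bar b^{-1}u\bar b=t$.

Words containing a factor as in~\eqref{eq:rel1} are sent to $0$. Next consider a sum $\sum_i(a,u_i,u_{i+1},b)$ along a cycle. By~\eqref{eq:allornone}, we may assume that all its words are exceptional. Since the product $u_iu_{i+1}$ does not depend on $i$, the terms obtained by deleting a given letter of $a$ or $b$ add up to $0$ by~\eqref{eq:rel2}. With $t':=\bar b\,t\,\bar b^{-1}$, the remaining terms add up to
\[
 (-1)^{|b|}\,x_a\sum_i\big(\delta_{u_{i+1},t'}\,x_{u_i}-\delta_{u_{i+2},t'}\,x_{u_{i+1}}\big)\,x_b=0 .
\]
So $D_t$ is well defined on $\Dual$.

The last letter of an exceptional word is deleted exactly when it equals $t$, which gives (a). For (b), take $y=x_a$. If $(a,t)$ is exceptional, then $D_t(x_ax_t)\in x_a+\Dual x_t$, and $\Dual x_t\subset L(F_t)$. If not, then $D_t(x_ax_t)=0$, and either $a$ is not exceptional or $a$ has a letter outside $F_t$. In both cases $x_a\in L(F_t)$ by Lemma~\ref{lem:ideal}.
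\end{proof}

\begin{prop}\label{prop:ses}
If $t$ is addable to $X$, there is an exact sequence of graded $\Dual$-modules
\[
 0\lra M(X\cap F_t)(-1)\xrightarrow{\ \cdot\,x_t\ } M(X\cup\{t\})\lra M(X)\lra0,
\]
where $(-1)$ raises degrees by one.
\end{prop}

\begin{proof}
Since $L(X)=L(X\cup\{t\})+\Dual x_t$, it suffices to show that
\[
 yx_t\in L(X\cup\{t\})\iff y\in L(X\cap F_t).
\]
If $v\notin F_t$, then $x_vx_t=0$. If $v\in F_t\setminus X$, then $x_vx_t\in L(X\cup\{t\})$ by~\eqref{eq:push}, because $t$ is addable. This proves the implication from right to left. Conversely, if $yx_t\in L(X\cup\{t\})$, then $D_t(yx_t)\in L(X)$ by Lemma~\ref{lem:D}(a). So $y\in L(X)+L(F_t)=L(X\cap F_t)$ by Lemma~\ref{lem:D}(b).
\end{proof}

\subsection{Addable reflections}

\begin{lemm}\label{lem:restrict}
If $t$ is addable to $Y$, and $G$ is a closed set containing $t$, then $t$ is addable to $G\cap Y$.
\end{lemm}

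\begin{proof}
Let $v\in F_t\setminus(G\cap Y)$. If $v\notin Y$, then $C(v,t)$ misses $Y$. If $v\notin G$, then $C(v,t)\cap G=\{t\}$ by~\eqref{eq:closed}, and $t\notin Y$.
\end{proof}

\begin{lemm}\label{lem:convex}
Let $\beta$ be final in an adapted system $\Psi$, and let $\lambda$ be a linear form on $\mathbb{R}^n$ with $\lambda(\beta)>0$. Then $s_\beta$ is addable to
\[
 X(\Psi,\lambda):=\{s_\alpha:\alpha\in\Psi,\ \lambda(\alpha)\leq0\}.
\]
\end{lemm}

\begin{proof}
Suppose that $s_\gamma\to s_\beta$, with $\gamma\in\Psi$ and $\lambda(\gamma)>0$. Each element of $C(s_\gamma,s_\beta)$ has a root $\alpha\in\Psi$ of the form $p\beta+q\gamma$. By~\eqref{eq:face}, $\gamma$ is a nonnegative combination of the simple roots other than $\beta$. Expanding $\alpha$ in simple roots thus shows that $p,q\geq0$, whence $\lambda(\alpha)>0$.
\end{proof}

\begin{prop}\label{prop:extend}
The set $F_t$ is extendable for every $t\in T$.
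\end{prop}

\begin{proof}
By Lemma~\ref{lem:sweep}, $t=s_\beta$ for a root $\beta$ that is final in some adapted system $\Psi_0$. Let $\lambda$ give the coefficient of $\beta$ in the basis of simple roots of $\Psi_0$. It is nonnegative on $\Psi_0$, and by~\eqref{eq:face} it vanishes exactly on the roots of the reflections in $F_t$. Apply Lemma~\ref{lem:sweep} again, starting from this $\Psi_0$, and put
\[
 X_i:=F_t\cup\{s_{\beta_1},\dots,s_{\beta_i}\}.
\]
Then $X_0=F_t$, $X_N=T$, and $X_i=X(\Psi_i,\lambda)$ for $i<N$. If $\lambda(\beta_{i+1})=0$, then $X_{i+1}=X_i$. Otherwise $s_{\beta_{i+1}}$ is addable to $X_i$ by Lemma~\ref{lem:convex}.
\end{proof}

\subsection{The Koszul filtration}

\begin{proof}[Proof of Theorem~\ref{theo:linear}]
We first show that each $X\in\Fam$ other than $T$ has an addable reflection $t$ with $X\cup\{t\}\in\Fam$. Write $X=G\cap Y$, with $G=F_{t_1}\cap\dots\cap F_{t_r}$ and $Y$ extendable. Choose $r$ as small as possible, and then $Y$ as large as possible. We have $Y\neq T$: otherwise $r\geq1$, and by Proposition~\ref{prop:extend} the set $F_{t_r}$ could serve as $Y$, lowering $r$. So some $t$ is addable to $Y$, with $Y\cup\{t\}$ extendable. The maximality of $Y$ forces $t\in G$. Hence $X\cup\{t\}=G\cap(Y\cup\{t\})$ is in $\Fam$, and $t$ is addable to $X$ by Lemma~\ref{lem:restrict}. Note that $X\cap F_t$ is also in $\Fam$.

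We now show that $\Tor_i^\Dual(k,M(X))$ is concentrated in degree $i$ for all $X\in\Fam$, by induction on $i$ and then on $|T\setminus X|$. This is clear if $i=0$, or if $X=T$. Otherwise, with $t$ as above, Proposition~\ref{prop:ses} gives an exact sequence
\[
 \Tor_i^\Dual(k,M(X\cup\{t\}))\to\Tor_i^\Dual(k,M(X))\to\Tor_{i-1}^\Dual(k,M(X\cap F_t))(-1).
\]
By induction the outer terms are concentrated in degree $i$, hence so is the middle one.
\end{proof}

\begin{exam}
Let $W=\mathfrak{S}_4$ and $c=(1,2,3,4)$. The set $F_{(3,4)}$ consists of the transpositions of $\{1,2,3\}$, and one reaches $T$ by adding $(3,4)$, $(2,4)$, $(1,4)$ in turn. The sets $X\cap F_t$ at these steps are the reflection sets of subgroups of types $A_2$, $A_1\times A_1$, $A_2$. Accordingly, the Hilbert series of $\Dual$ is
\[
 (1+2q)(1+3q+2q^2)+q(1+q)^2=1+6q+10q^2+5q^3.
\]
\end{exam}

\section{Properties of the dual algebra}\label{sec:properties}

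The results of this section are known~\cite{JVN23,LZ22}. We derive them from Section~\ref{sec:koszul}, to show that the explicit form of the theorem is also within reach of this method.

\subsection{A basis of the dual algebra}

Fix a total order $\prec$ on $T$ such that each $t$ is addable to $\{u:u\succ t\}$. The order $s_{\beta_N}\prec\dots\prec s_{\beta_1}$ from Lemma~\ref{lem:sweep} has this property, by Lemma~\ref{lem:convex} with $\lambda$ positive on $\Psi_0$. So do the $c$-compatible reflection orderings used in~\cite{ABW07,JVN23}: for these, if $v\to t$ and $v\prec t$, then $t$ is the largest reflection below $vt$.

Let $\Delta_j$ be the set of decreasing exceptional words $(t_1\succ\dots\succ t_j)$, and let $\Delta:=\bigcup_j\Delta_j$. It is stable under taking subwords. For a $c$-compatible reflection ordering, $\Delta$ is the set of faces of the positive cluster complex; see~\cite{BW08} and~\cite[Appendix~A]{JVN23}. This identification serves only for comparison with~\cite{JVN23}.

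\begin{prop}\label{prop:basis}
The monomials $x_f$, for $f\in\Delta$, form a basis of $\Dual$.
\end{prop}

\begin{proof}
Let $X$ be the intersection of a closed set with a final segment of $\prec$. We show by induction on $|X|$ that the $x_f$, for $f\in\Delta$ with all letters in $X$, form a basis of $M(X)$. This is clear for $X=\varnothing$. Otherwise let $t$ be the smallest element of $X$, and let $X':=X\setminus\{t\}$. By Lemma~\ref{lem:restrict}, $t$ is addable to $X'$. Proposition~\ref{prop:ses} and induction give a basis of $M(X)$ that consists of the words of $\Delta$ with letters in $X'$, together with those with letters in $X'\cap F_t$ followed by $t$. These are exactly the words of $\Delta$ with letters in $X$.
\end{proof}

\begin{rema}\label{rem:pbw}
In type $A_2$ the only arrows are $u_0\to u_1\to u_2\to u_0$. A monomial basis of $\Dual_2$ consists of two of the three words $(u_i,u_{i+1})$, and any two of them overlap in a word of length $3$. A Poincar\'e--Birkhoff--Witt basis would have to contain that word, whereas $\Dual_3=0$ by Lemma~\ref{lem:ideal}. So $\Dual$ has no such basis in the generators $x_t$.
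\end{rema}

\subsection{The minimal resolution}

For $f=(t_1,\dots,t_j)\in\Delta_j$, put $t'_p:=t_1\cdots t_{p-1}\,t_p\,t_{p-1}\cdots t_1$.

\begin{theo}[\cite{JVN23}]
The minimal free resolution of $k$ over $\Alg$ has terms $\Alg\otimes k^{\Delta_j}$ and differential
\[
 \partial(1\otimes f)=\sum_{p=1}^j(-1)^{p-1}\,\bt'_p\otimes(f\setminus t_p).
\]
\end{theo}

\begin{proof}
As $\Alg$ is Koszul, the minimal resolution is the Koszul complex~\cite[Chapter~2, Section~3]{PP05}. Its terms are $\Alg\otimes K_j$, where
\[
 K_j:=\bigcap_{p=1}^{j-1}E^{\otimes(p-1)}\otimes R\otimes E^{\otimes(j-p-1)}=(\Dual_j)^*\subset E^{\otimes j},
\]
and its differential multiplies the first tensor factor of $K_j$ into $\Alg$. Define $z_f\in E^{\otimes j}$ by $z_\varnothing:=1$ and
\[
 z_f:=\sum_{p=1}^j(-1)^{p-1}\,\bt'_p\otimes z_{f\setminus t_p}.
\]
It suffices to show that $(z_f)_{f\in\Delta_j}$ is a basis of $K_j$.

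By induction, $z_f\in E\otimes K_{j-1}$. Applying the recursion twice gives
\[
 z_f=\sum_{p<q}(-1)^{p+q}\big(\bt'_q\otimes\bt'_p-\bt'_p\otimes\bu_{pq}\big)\otimes z_{f\setminus\{t_p,t_q\}},
\]
where $u_{pq}:=t'_pt'_qt'_p$. By~\eqref{eq:allornone}, replacing a factor $(v,t)$ of an exceptional word with $(vtv,v)$ keeps it exceptional. Moving in this way $t_q$ to the first place, and then $t_p$ to the second, shows that $t'_q\to t'_p$. So each difference above lies in $R$, and $z_f\in K_j$.

Identify words with pure tensors. By induction, every word occurring in $z_f$ ends with a letter of $f$, and those ending with the smallest letter $t_j$ contribute $z_{f\setminus t_j}\otimes\bt_j$. Hence $z_f$ equals $f$ plus a combination of words that are lexicographically larger when read from the right. The pairing between the $z_f$ and the basis of Proposition~\ref{prop:basis} is therefore unitriangular.
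\end{proof}

\section{Perspectives}\label{sec:perspectives}

Josuat-Verg\`es and Nadeau~\cite{JVN23} conjecture that Theorem~\ref{theo:main} extends to well-generated complex reflection groups. In our proof, positivity of roots is used only to establish Proposition~\ref{prop:extend}, whose statement involves nothing but factorizations of noncrossing partitions of rank two. We do not know whether its analogue holds for these groups.

\end{document}
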